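\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\let\phi=\varphi

\title{\bf Nevanlinna counting function and Carleson function: a proof by Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We give a one-page proof, with smaller constants, of the theorem of Lef\`evre, Li,
Queff\'elec and Rodr{\'\i}guez-Piazza comparing the Nevanlinna counting function of an analytic self-map of the
disk with its Carleson function. Both inequalities come from averaging Jensen's formula over one circle, centered
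outside the disk.}
\medskip

\noindent{\bf Mathematics Subject Classification.} Primary: 30C80 -- Secondary: 31A05; 47B33
\medskip

\noindent{\bf Key-words.} Carleson function -- Jensen's formula -- Nevanlinna counting function -- pull-back
measure -- subharmonic function

\section{Introduction}

There are two standard ways to measure how much an analytic self-map $\phi$ of the unit disk $\D$ approaches the
unit circle. One looks at the boundary values of $\phi$, and at the mass that their distribution $m_\phi$ gives to
the windows $W(\xi,h)$ of Carleson's embedding theorem (\cite{Carleson}); the supremum of these masses, for a
given size $h$, is the Carleson function $\rho_\phi(h)$. The other looks at the values taken inside $\D$, through
the Nevanlinna counting function $N_\phi$.

Each of them decides whether the composition operator $f \mapsto f\circ\phi$ is compact on $H^2$: the criterion of
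B.~MacCluer (\cite{MacCluer}) is $\rho_\phi(h) = o\,(h)$, and that of J.~Shapiro (\cite{Shapiro}) is
$N_\phi(w) = o\,(1-|w|)$. After work of B.~R.~Choe (\cite{Choe}) and of J.~S.~Choa and H.~O.~Kim (\cite{Choa-Kim})
relating these two conditions, P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr{\'\i}guez-Piazza (\cite{LLQR})
discovered that $m_\phi$ and $N_\phi$ control each other on every small window. Their proof applies Stanton's
formula (\cite{ESS}) to two Orlicz functions, one built from $m_\phi$ and the other from $N_\phi$.
\medskip

Two other approaches have appeared since. O.~El-Fallah and K.~Kellay (\cite{EK}) gave a shorter proof, based on an
explicit relation of Green type between $N_\phi$ and $m_\phi$.\footnote{We describe \cite{EK} from memory, its
text not being available to us.} Y.-X.~Gao, Y.~Liang and Z.-H.~Zhou (\cite{GLZ}), whose work is the closest to
ours, inserted truncated test functions into Stanton's formula and computed their distributional Laplacians. They
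obtained exact expressions for the integrals of $N_\phi$ along circles and along level curves of harmonic measure,
and pointed out that the estimates of \cite{LLQR} follow, with better constants. In particular, they bound
$m_\phi$ by $N_\phi$ using circles centered on $\partial\D$.
\medskip

Our purpose is to show that Jensen's formula and the trivial bound for the Poisson kernel are enough to prove the
whole theorem, in the following form.

\begin{theorem}\label{main}
Let $\phi\colon\D\to\D$ be analytic and let $0<h<(1-|\phi(0)|)/3$. Then:
\begin{equation}\label{global}
(1/4)\,\rho_\phi(h/8) \leq \sup_{|w|\geq 1-h} N_\phi(w) \leq 10\,\rho_\phi(8h).
\end{equation}
In fact, at each point $\xi\in\partial\D$:
\begin{equation}\label{local}
(1/4)\, m_\phi[W(\xi,h/8)] \leq \sup_{w\in W(\xi,h)\cap\D} N_\phi(w) \leq 10\, m_\phi[W(\xi,8h)].
\end{equation}
\end{theorem}

This contains Theorem~1.1 of \cite{LLQR}, where \eqref{local} appears with the factors $1/64$ and $196$, the sizes
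$h/64$ and $24h$, and the range $h<(1-|\phi(0)|)/16$. The dilation $8$ plays no special role: see
Theorem~\ref{dilation}.
\medskip

The proof studies a single number, the mean $M$ of $N_\phi$ over the circle of radius $4h$ centered at the
\emph{exterior} point $p=(1+h)\xi$. By Jensen's formula, $M$ is the integral of $\log^+(4h/|z-p|)$ against
$m_\phi$. Because the pole $p$ is at distance $h$ from the disk, this kernel lies between fixed multiples of the
indicator functions of two windows. By Jensen's formula again, $M$ controls the values of $N_\phi$ inside the
circle. Thus the same number gives both inequalities. No Stanton or Green formula is needed, and there is no test
function to construct, no Laplacian to compute and no area integral to estimate.

The ingredients are old. The formula for $M$ is H.~Cartan's identity (see \cite{Hayman}, Chapter~1) for the
function $4h/(\phi-p)$, and it is also a case of Proposition~4.1 of \cite{GLZ}. Viewing $N_\phi$ as a logarithmic
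potential is the usual way to get its sub-averaging property (\cite{ESS}, \cite{Shapiro}), and is basic in the
work of C.~Sundberg (\cite{Sundberg}) and C.~Bishop (\cite{Bishop}) on the measures $m_\phi$. The Poisson kernel
is used as in Nevanlinna's comparison of the maximum modulus with the characteristic function (\cite{Hayman},
Chapter~1). Our contribution is to combine them on a circle with exterior center.

\section{Notation}

We keep the notation of \cite{LLQR}. Throughout, $\phi\colon\D\to\D$ is analytic, $m$ is the Lebesgue probability
measure of $\T=\partial\D$, and $m_\phi$ is the image of $m$ under the radial limit function $\phi^\ast$. For
$\xi\in\T$, let
\begin{align*}
W(\xi,t) &= \{z\in\overline\D\,;\ |z|\geq 1-t,\ |\arg(z\bar\xi)|\leq t\}, \\
S(\xi,t) &= \{z\in\overline\D\,;\ |z-\xi|\leq t\},
\end{align*}
with $W(\xi,t)=\overline\D$ if $t\geq 1$, and let $\rho_\phi(t)=\sup_{\xi\in\T} m_\phi[W(\xi,t)]$. From
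$|re^{i\theta}-1|\leq (1-r)+|\theta|$ and $\arcsin t\leq 2t$, we have:
\begin{equation}\label{windows}
W(\xi,t)\subseteq S(\xi,2t) \qquad\text{and}\qquad S(\xi,t)\subseteq W(\xi,2t).
\end{equation}
If $p=(1+\delta)\xi$ with $\delta>0$, then $|z-p|^2=|z-\xi|^2+\delta^2+2\delta\,(1-\Re z\bar\xi)$; together with
the triangle inequality, this gives:
\begin{equation}\label{distance}
\max(\delta,|z-\xi|)\leq |z-p|\leq \delta+|z-\xi| \qquad (z\in\overline\D).
\end{equation}

The counting function is
\begin{displaymath}
N_\phi(w)=\sum_{\phi(z)=w}\log\frac{1}{|z|} \qquad (w\in\C,\ w\neq\phi(0)),
\end{displaymath}
where roots are counted with multiplicity, and $N_\phi(\phi(0))=0$ by convention. Note that we define it on the
whole plane; it vanishes outside $\D$.
\smallskip

The proof of Theorem~\ref{main} uses only the following two textbook facts.
\smallskip

a) \emph{Jensen's formula} (\cite{Rudin}, Theorem~15.18). If $g$ is analytic near $\overline\D$ and $g(0)\neq 0$,
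then the sum of $\log(1/|z|)$ over the zeros of $g$ in $\D$ equals $\int_\T\log|g|\,dm-\log|g(0)|$; zeros on $\T$
are allowed. In particular, for $c\neq 0$ and $R>0$:
\begin{equation}\label{mean of log}
\int_\T\log|c-R\zeta|\,dm(\zeta)=\log|c|+\log^+\frac{R}{|c|}\,.
\end{equation}

b) The potential $w\mapsto\int\log|z-w|\,d\mu(z)$ of a finite positive measure with compact support is subharmonic
on $\C$, and a function which is subharmonic near a closed disk is majorized inside it by its Poisson integral
(\cite{Ransford}, Theorems~3.1.2 and~2.4.1).

\section{Bounding the Nevanlinna counting function by the Carleson function}

We begin with the right-hand inequality of \eqref{local}.

\begin{theorem}\label{upper}
If $\xi\in\T$ and $0<h<(1-|\phi(0)|)/3$, then, for all $a\in W(\xi,h)$:
\begin{equation}
N_\phi(a)\leq 10\, m_\phi[W(\xi,8h)].
\end{equation}
\end{theorem}

It rests on a lemma which will serve for the reverse inequality as well.

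\begin{lemma}\label{circle}
Let $|p|>1$ and $0<R<|p-\phi(0)|$, and put $M=\int_\T N_\phi(p+R\zeta)\,dm(\zeta)$. Then:
\begin{equation}\label{identity}
M=\int_{\overline\D}\log^+\frac{R}{|z-p|}\,dm_\phi(z),
\end{equation}
and, for $|a-p|<R$:
\begin{equation}\label{Poisson}
N_\phi(a)\leq \frac{R+|a-p|}{R-|a-p|}\,M.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Suppose first that $\phi$ is analytic near $\overline\D$. Jensen's formula for $\phi-w$
reads:
\begin{equation}\label{Jensen}
N_\phi(w)=\int_{\overline\D}\log|z-w|\,dm_\phi(z)-\log|\phi(0)-w| \qquad (w\neq\phi(0)).
\end{equation}
Put $w=p+R\zeta$ and integrate in $\zeta$, using \eqref{mean of log} and Fubini's theorem (the integrand is bounded
above). Since $R<|\phi(0)-p|$, we obtain:
\begin{displaymath}
M=\int_{\overline\D}\log^+\frac{R}{|z-p|}\,dm_\phi(z)
+\bigg[\int_{\overline\D}\log|z-p|\,dm_\phi(z)-\log|\phi(0)-p|\bigg].
\end{displaymath}
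By \eqref{Jensen}, the bracket equals $N_\phi(p)$, which is $0$ because $|p|>1$. This is \eqref{identity}.

Formula \eqref{Jensen} also shows that the non-negative function $N_\phi$ is subharmonic off $\phi(0)$, hence near
the disk $|w-p|\leq R$. The Poisson kernel of that disk at $a$ is at most $(R+|a-p|)/(R-|a-p|)$, and
\eqref{Poisson} follows.

For a general $\phi$, apply this to $\phi_r(z)=\phi(rz)$ and let $r\uparrow 1$. For $w\neq\phi(0)$, the sum
$N_{\phi_r}(w)=\sum_{\phi(z)=w}\log^+(r/|z|)$ increases to $N_\phi(w)$, so the means over the circle increase to
$M$. Moreover, $\log^+(R/|\phi_r-p|)$ tends to $\log^+(R/|\phi^\ast-p|)$ almost everywhere on $\T$, and boundedly,
since $|\phi_r-p|\geq |p|-1$. Hence \eqref{identity} and \eqref{Poisson} pass to the limit. \qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{upper}.} Take
\begin{equation}\label{choice}
p=(1+h)\,\xi \qquad\text{and}\qquad R=4h.
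\end{equation}
The lemma applies, because $|p-\phi(0)|\geq 1+h-|\phi(0)|>4h$. By \eqref{windows} and \eqref{distance}, for
$z\in\overline\D$:
\begin{equation}\label{geometry}
z\in W(\xi,h)\ \Rightarrow\ |z-p|\leq 3h, \qquad\quad |z-p|\leq 4h\ \Rightarrow\ z\in W(\xi,8h).
\end{equation}
So the integrand in \eqref{identity} vanishes off $W(\xi,8h)$; and it never exceeds $\log 4$, since $|z-p|\geq h$.
For $a\in W(\xi,h)$, \eqref{Poisson} now gives:
\begin{displaymath}
N_\phi(a)\leq \frac{4h+3h}{4h-3h}\,M\leq (7\log 4)\, m_\phi[W(\xi,8h)],
\end{displaymath}
and $7\log 4<10$. \qed
\bigskip

\noindent{\bf Remark.} This is where the exterior center matters. With center $\xi$, the right-hand side of
\eqref{identity} would be $\int_0^R m_\phi[S(\xi,t)]\,dt/t$, and to bound it by the mass of one window we would
need to know in advance how $m_\phi[S(\xi,t)]$ decays as $t\to 0$.

\section{Bounding the Carleson function by the Nevanlinna counting function}

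The reverse estimate is identity \eqref{identity}, read in the other direction.

\begin{theorem}\label{lower}
If $\xi\in\T$ and $0<h<(1-|\phi(0)|)/3$, then:
\begin{equation}
m_\phi[W(\xi,h)]\leq 4\sup_{w\in W(\xi,8h)\cap\D}N_\phi(w).
\end{equation}
\end{theorem}

\noindent{\bf Proof.} Keep the choice \eqref{choice}. By \eqref{geometry}, the integrand in \eqref{identity} is at
least $\log(4/3)>1/4$ on $W(\xi,h)$, and the part of the circle $|w-p|=4h$ which lies in $\D$ is contained in
$W(\xi,8h)$. As $N_\phi=0$ on the rest of the circle,
\begin{displaymath}
(1/4)\,m_\phi[W(\xi,h)]\leq M\leq\sup_{w\in W(\xi,8h)\cap\D}N_\phi(w),
\end{displaymath}
as claimed. \qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{main}.} Theorem~\ref{upper}, and Theorem~\ref{lower} with $h/8$ in place of
$h$, give \eqref{local}. Taking the supremum over $\xi\in\T$ gives \eqref{global}. \qed

\section{Two consequences}

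Nothing in this section is needed for Theorem~\ref{main}. We write
\begin{displaymath}
\tilde\nu_\phi(\xi,t)=\sup_{w\in S(\xi,t)\cap\D}N_\phi(w).
\end{displaymath}
It is stated without proof in the introduction of \cite{LLQR} that, for the sets $S(\xi,t)$, any dilation
$\alpha>1$ is allowed. Lemma~\ref{circle} gives this with explicit constants.

\begin{theorem}\label{dilation}
Let $\alpha>1$, $\xi\in\T$ and $0<h<(1-|\phi(0)|)/\alpha$. Then:
\begin{align}
m_\phi[S(\xi,h)] &\leq \Big(\log\frac{2\alpha}{\alpha+1}\Big)^{-1}\,\tilde\nu_\phi(\xi,\alpha h), \label{alpha1}\\
\tilde\nu_\phi(\xi,h) &\leq \frac{3\alpha+1}{\alpha-1}\,\Big(\log\frac{2\alpha}{\alpha-1}\Big)\,
m_\phi[S(\xi,\alpha h)]. \label{alpha2}
\end{align}
\end{theorem}

\noindent{\bf Proof.} Use Lemma~\ref{circle} with $R=\alpha h$ and $p=(1+\delta)\xi$, where
$\delta=(\alpha-1)h/2$. By \eqref{distance}, for $z\in\overline\D$, the distance $|z-p|$ is always at least
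$\delta$, is at most $(\alpha+1)h/2$ on $S(\xi,h)$, and exceeds $R$ off $S(\xi,\alpha h)$. Hence \eqref{identity}
gives
\begin{displaymath}
\Big(\log\frac{2\alpha}{\alpha+1}\Big)\,m_\phi[S(\xi,h)]\leq M\leq
\Big(\log\frac{2\alpha}{\alpha-1}\Big)\,m_\phi[S(\xi,\alpha h)],
\end{displaymath}
while \eqref{Poisson} and the definition of $M$ give
\begin{displaymath}
\frac{\alpha-1}{3\alpha+1}\,\tilde\nu_\phi(\xi,h)\leq M\leq\tilde\nu_\phi(\xi,\alpha h).
\end{displaymath}
Comparing these two lines proves both inequalities. \qed
\bigskip

Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza established a homogeneity property of $m_\phi$ in
\cite{Memoir}, Theorem~4.19, and transferred it to $N_\phi$ in \cite{LLQR}, Section~5. With \eqref{Jensen} at hand,
one can go the opposite way, and obtain both properties from the maximum principle.

\begin{theorem}
Let $\xi\in\T$, $0<t<1-|\phi(0)|$ and $0<\eps<1$. Then:
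\begin{equation}
\tilde\nu_\phi(\xi,\eps t)\leq 3\,\eps\,\tilde\nu_\phi(\xi,t) \qquad\text{and}\qquad
m_\phi[S(\xi,\eps t)]\leq 486\,\eps\, m_\phi[S(\xi,t)].
\end{equation}
\end{theorem}

\noindent{\bf Proof.} The number $\tilde\nu_\phi(\xi,t)$ is finite, by \eqref{alpha2} with $\alpha$ close to $1$.
Write $w=\xi(1-tu)$, $u=x+iy$, and consider the half-disk $|u|\leq 1$, $x\geq 0$, which contains $S(\xi,t)$ but not
$\phi(0)$. For $r<1$, the function $N_{\phi_r}$ is subharmonic near this half-disk; it is $0$ on the diameter and
at most $\tilde\nu_\phi(\xi,t)$ on the arc. The harmonic function $\Re(2u-u^2)$ equals $y^2\geq 0$ on the diameter
and $1+2x(1-x)\geq 1$ on the arc. Therefore, on the half-disk:
\begin{displaymath}
N_{\phi_r}(w)\leq\tilde\nu_\phi(\xi,t)\,\Re(2u-u^2)\leq 3\,|u|\,\tilde\nu_\phi(\xi,t).
\end{displaymath}
Letting $r\uparrow 1$ gives the first inequality.

The second one is obvious if $\eps\geq 1/9$. For $\alpha=3$, the constants in \eqref{alpha1} and \eqref{alpha2} are
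less than $3$ and $6$ respectively; so, if $\eps<1/9$:
\begin{displaymath}
m_\phi[S(\xi,\eps t)]\leq 3\,\tilde\nu_\phi(\xi,3\eps t)\leq 81\,\eps\,\tilde\nu_\phi(\xi,t/3)
\leq 486\,\eps\,m_\phi[S(\xi,t)],
\end{displaymath}
which completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Bishop} C. J. Bishop, Orthogonal functions in $H^\infty$, Pacific J. Math. 220 (2005), 1--31.

\bibitem{Carleson} L. Carleson, Interpolations by bounded analytic functions and the corona problem,
Ann. of Math. 76 (1962), 547--559.

\bibitem{Choa-Kim} J. S. Choa and H. O. Kim, On function-theoretic conditions characterizing compact composition
operators on $H^2$, Proc. Japan Acad. Ser. A Math. Sci. 75 (1999), 109--112.

\bibitem{Choe} B. R. Choe, The essential norms of composition operators, Glasgow Math. J. 34 (1992), 143--155.

\bibitem{EK} O. El-Fallah and K. Kellay, Nevanlinna counting function and pull-back measure,
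Proc. Amer. Math. Soc. 144 (2016), 2559--2564.

\bibitem{ESS} M. Ess\'en, D. F. Shea and C. S. Stanton, A value-distribution criterion for the class $L\log L$,
and some related questions, Ann. Inst. Fourier 35 (1985), no.~4, 127--150.

\bibitem{GLZ} Y.-X. Gao, Y. Liang and Z.-H. Zhou, Nevanlinna counting functions and pull-back measures on maximal
ideal space of $H^\infty$, arXiv:2204.11226 (2022).

\bibitem{Hayman} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford (1964).

\bibitem{Memoir} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza, Composition operators on
Hardy-Orlicz spaces, Mem. Amer. Math. Soc. 207 (2010), no.~974.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza, Nevanlinna counting function and
Carleson function of analytic maps, Math. Ann. 351 (2011), 305--326; arXiv:0904.2496.

\bibitem{MacCluer} B. D. MacCluer, Compact composition operators on $H^p(B_N)$, Michigan Math. J. 32 (1985),
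237--248.

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press (1995).

\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill (1987).

\bibitem{Shapiro} J. H. Shapiro, The essential norm of a composition operator, Ann. of Math. 125 (1987), 375--404.

\bibitem{Sundberg} C. Sundberg, Measures induced by analytic functions and a problem of Walter Rudin,
J. Amer. Math. Soc. 16 (2003), 69--90.

\end{thebibliography}

\end{document}
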